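\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\hind}{h_{\mathrm{ind}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Constrained and Semiconstrained Systems in High Dimensions:
The Rate of Convergence of the Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-dimensional constraint may be imposed along every axis of a
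$D$-dimensional array. The resulting capacity is rarely known. It is known,
however, that as $D$ grows it tends to the independence entropy, which is the
best rate attainable by choosing the symbols independently. We determine how
fast this happens.

We prove that the convergence is exponential in $D$ for every constraint of
finite type, even if the letter frequencies are restricted as well. The gap is
$O(1/D)$ for every convex semiconstrained system, and $O(1/\log D)$ for every
sofic constraint. All three orders are attained. In particular, the gap of the
$(0,k,p)$-RLL system is $e^{-\Theta(D)}$ when $p=0$, and $\Theta(1/D)$ when
$0<p<2^{-(k+1)}$. The proofs bound the capacity by an erasure entropy. In the
finite-type case, the excess of a R\'enyi version of this entropy over the
limit shrinks by a constant factor with each added direction.
\end{abstract}

\section{Introduction}

A constrained system protects stored data by excluding the patterns that cause
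errors. A semiconstrained system, introduced by Elishco, Meyerovitch, and
Schwartz \cite{EMS16}, only limits the frequency of these patterns. In both
models the basic quantity is the capacity, and in one dimension it is given by
an eigenvalue or by a finite convex program. Nothing of the kind is available
for arrays. Even the $(1,\infty)$-RLL constraint, which forbids adjacent $1$'s,
has no known closed-form capacity in two dimensions. Much of the work on
multi-dimensional systems is therefore asymptotic, either in the parameters of
the constraint \cite{SV11,EMS16}, or in the dimension
\cite{IKNZ99,OR04,LMP13,MP14,EMS18}.

There is one coding scheme which works equally well in every dimension. Assign
to each cell, in advance, a list of letters, in such a way that every choice
from the lists is admissible, and then write the cells independently. Louidor,
Marcus, and Pavlov \cite{LMP13} called the best rate of such a scheme the
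\emph{independence entropy}. For a constraint of finite type it is computed by
a finite algorithm. Meyerovitch and Pavlov \cite{MP14} proved that it is the
limit of the capacity as the dimension $D$ grows, and this was extended to
semiconstrained systems in \cite{EMS18}.

To say anything about a given dimension, one needs to know the rate of this
convergence. The proof in \cite{MP14} passes to infinitely many dimensions and
applies de Finetti's theorem, so it supplies no rate. We find the rate for the
three standard classes of systems. Table~\ref{tab:main} lists the results.

\begin{table}[h]
\caption{The gap between the $D$-dimensional capacity and the independence entropy}
\label{tab:main}
\centering
\begin{tabular}{|l|l|l|}
\hline
Class & Every system in the class & The order is attained by\\
\hline\hline
Finite type & $e^{-\Omega(D)}$ (Theorem~\ref{th:exp}) &
$(0,k)$-RLL and $(d,\infty)$-RLL (Theorem~\ref{th:lowhard})\\
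Semiconstrained & $O(1/D)$ (Theorem~\ref{th:scs}) &
$(0,k,p)$-RLL, $0<p<2^{-(k+1)}$ (Theorem~\ref{th:lowsoft})\\
Sofic & $O(1/\log D)$ (Theorem~\ref{th:sofic}) &
a two-state ternary system (Theorem~\ref{th:lowhard})\\
\hline
\end{tabular}
\end{table}

Our main result is the first line of the table. It holds for any alphabet and
any finite set of forbidden words, with no assumption of symmetry, mixing, or
uniqueness of the optimal lists. Thus, no encoder can improve on independent
writing by more than an exponentially small amount. The convergence remains
exponential when letter frequencies are prescribed too, as in constant-weight
coding.

The other two lines show where this stops being true. Allowing a forbidden word
to appear with a small positive frequency may slow the convergence to $1/D$.
Allowing infinitely many forbidden words, recognized by a finite automaton, may
slow it to $1/\log D$. We prove that neither class contains a slower example.

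We now compare these results with earlier ones. To the best of our knowledge,
no rate was known for any of the three classes as a whole. For
$(d,\infty)$-RLL, Ordentlich and Roth \cite{OR04} bounded the gap by
$O(\log^2D/D)$, and rates for some special constraints appear in \cite{LMP13}.
For \emph{symmetric nearest-neighbor} constraints, that is, for graph
homomorphisms, exponential convergence follows from the much finer enumeration
of Jenssen and Keevash \cite{JK23}; see also Peled and Spinka \cite{PS20}. These
works use graph containers and the bipartite structure of the lattice, and do
not treat longer forbidden words. Theorem~\ref{th:scs} may be read as a bound on
the error of the mean-field approximation. For bounded pair interactions on
$\Z^D$, the general bounds of \cite{JKR18,Eld18,Aug19} give an error of order
$D^{-1/2}$ at best, and estimates of order $1/D$ are known for
reflection-positive models \cite{BC03}. Here the interaction may involve any
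fixed number of consecutive cells, and may include hard constraints.

The method is elementary. From \cite{MP14} we take the idea of reading the lists
off the conditional law of a cell given other cells; the entropy of this law is
the erasure entropy of \cite{VW08}. We reveal the cells in an order that
resembles the dimension count for product codes (compare \cite{IKNZ99}). As in
correlation rounding \cite{JKR18}, a small drop in conditional entropy implies
approximate independence. The new ingredient is an inequality which bounds the
\emph{excess} of the erasure entropy over its limit by the \emph{drop} caused by
one more direction. For the R\'enyi entropy of order $1/2$ and a constraint of
finite type, the inequality is linear, and so the excess decays geometrically.

Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:erasure}
reduces the problem to one about sequences of distributions on a single line.
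The upper bounds are proved in Section~\ref{sec:upper}, and the matching lower
bounds in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists some open
questions, and the appendix proves a convex-duality lemma.

\section{Preliminaries}
\label{sec:pre}

Throughout, $\Sigma$ is an alphabet of size $q\geq2$, logarithms are to base
$2$, and $[n]=\{0,\dots,n-1\}$. The unit vectors of $\Z^D$ are $e_i$, $i\in[D]$,
and $|u|=\sum_iu_i$. We fix a window length $\ell\geq2$. For a function
$\varphi$ and a distribution $\nu$ on $\Sigma^\ell$, we write
$\ip{\varphi,\nu}=\sum_b\varphi(b)\nu(b)$ and
$\norm{\varphi}=\max_b|\varphi(b)|$. Distances between distributions are in
total variation. Constants never depend on $D$.

\begin{definition}
A \emph{fully-constrained system} is a set $X\subseteq\Sigma^*$ which is closed
under taking subwords and contains words of every length. It is of \emph{finite
type} if it consists of the words with no subword in some
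$\cF\subseteq\Sigma^\ell$. It is \emph{sofic} if it is a regular language. If
$N_n$ is the number of arrays in $\Sigma^{[n]^D}$ whose axis-parallel lines all
belong to $X$, then the \emph{capacity} is
$\ccap_D(X)=\lim_n n^{-D}\log N_n$.
\end{definition}

\begin{definition}
A \emph{list} is a nonempty subset of $\Sigma$. Let $\beta_m(X)$ be the maximum
of $\sum_{s\in[m]}\log|L_s|$ over lists with
$L_0\times\dots\times L_{m-1}\subseteq X$. The \emph{independence entropy} of
$X$ is $\hind(X)=\lim_m\beta_m(X)/m$.
\end{definition}

Both limits exist by subadditivity. We have $\ccap_D(X)\geq\hind(X)$
\cite{LMP13}: take a very long optimal sequence of lists, place $L_{t+|u|}$ at
the cell $u$, and average over $t$.

For semiconstrained systems we follow \cite{EMS18}. A distribution on
$\Sigma^\ell$ is \emph{shift invariant} if its first $\ell-1$ letters and its
last $\ell-1$ letters have the same law. For $w\in\Sigma^{\Z_n^D}$, let
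$\fr_i(w)$ be the empirical distribution of the $n^D$ cyclic windows
$(w_u,w_{u+e_i},\dots,w_{u+(\ell-1)e_i})$.

\begin{definition}
A \emph{semiconstrained system (SCS)} is a closed convex set $\Gamma$ of
distributions on $\Sigma^\ell$ which contains a shift-invariant distribution.
Let $\Gamma_\epsilon$ be its closed $\epsilon$-neighborhood, and put
\[
\cB_n^D(\Gamma)=\{w\in\Sigma^{\Z_n^D}:\fr_i(w)\in\Gamma\text{ for all }i\in[D]\},
\qquad
\ccap_D(\Gamma)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}
\frac{\log|\cB_n^D(\Gamma_\epsilon)|}{n^D}.
\]
\end{definition}

\begin{example}
Upper bounds on the frequencies of finitely many words, as in \cite{EMS16},
define a polytope $\Gamma$. The $(0,k,p)$-RLL SCS has $\Sigma=\{0,1\}$,
$\ell=k+1$, and $\Gamma_{k,p}=\{\nu:\nu(1^{k+1})\leq p\}$.

If $X$ is the system of finite type defined by $\cF$, then
$\Gamma_\cF=\{\nu:\nu(\cF)=0\}$ is an SCS. At most a fraction $\ell/n$ of the
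cyclic windows wrap around, so
\begin{equation}
\label{eq:free}
\ccap_D(X)\leq\ccap_D(\Gamma_\cF).
\end{equation}
More generally, we say that an SCS is of \emph{letter type} if it consists of
the $\nu\in\Gamma_\cF$ whose first-letter marginal lies in a given closed convex
set. Constant-weight constraints with forbidden words are of this form.
\end{example}

Let $\pi=(\pi_s)_{s\in\Z}$ be a sequence of distributions on $\Sigma$. Its $s$th
\emph{window} is the product distribution
$W_s(\pi)=\pi_s\otimes\dots\otimes\pi_{s+\ell-1}$. If $\pi$ is periodic, let
$\nu(\pi)$ and $\overline H(\pi)$ be the averages of $W_s(\pi)$ and of
$H(\pi_s)$ over a period. Let $\cK$ be the closure of the set of all pairs
$(\nu(\pi),\overline H(\pi))$. It is compact, and it is convex because long runs
of two periodic sequences may be concatenated. Its projection on the first
coordinate is the polytope of shift-invariant distributions, since every
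circulation on the De Bruijn graph is a nonnegative combination of cycles. The
definition in \cite{EMS18} then takes the following form.

\begin{definition}
The \emph{independence entropy} of an SCS is
$\hind(\Gamma)=\max\{t:(\nu,t)\in\cK,\ \nu\in\Gamma\}$.
\end{definition}

Lower bounds on the capacity will come from a standard counting argument.

\begin{lemma}
\label{lem:count}
For infinitely many $n$, let $x^{(n)}$ be a random element of
$\Sigma^{\Z_n^D}$. Suppose that for each $i$ the distance from
$\E\,\fr_i(x^{(n)})$ to $\Gamma$ tends to $0$. Then
$\ccap_D(\Gamma)\geq\limsup_n n^{-D}H(x^{(n)})$. In particular,
$\ccap_D(\Gamma)\geq\hind(\Gamma)$.
\end{lemma}

\begin{IEEEproof}
Fix $\epsilon>0$ and a large $n$, and tile $\Z_{tn}^D$ by $t^D$ independent
copies of $x^{(n)}$. The empirical distributions of the large array are within
$\ell/n$ of the averages of those of the tiles. By the law of large numbers, the
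large array lies in $\cB_{tn}^D(\Gamma_\epsilon)$ with probability tending to
$1$ as $t\to\infty$. By the asymptotic equipartition property, this set has at
least $2^{t^D(H(x^{(n)})-o(1))}$ elements. For the last claim, take a sequence
$\pi$ of period $n$ and fill the cells $u$ independently with laws $\pi_{|u|}$.
Then $\E\,\fr_i=\nu(\pi)$, and the entropy is $n^D\overline H(\pi)$.
\end{IEEEproof}

For upper bounds we replace $\Gamma$ by a set of forbidden words and one linear
inequality.

\begin{definition}
A \emph{certificate} for $\Gamma$ is a triple $(\cF,\varphi,h)$, where
$\cF\subseteq\Sigma^\ell$, $\varphi:\Sigma^\ell\to\R$, and $h\geq0$, such that:
\begin{enumerate}
\item[(C1)] every shift-invariant $\nu\in\Gamma$ has $\nu(\cF)=0$ and
$\ip{\varphi,\nu}\geq0$;
\item[(C2)] every periodic $\pi$ with $\nu(\pi)(\cF)=0$ has
$\overline H(\pi)+\ip{\varphi,\nu(\pi)}\leq h$.
\end{enumerate}
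It is a \emph{letter certificate} if $\varphi(b)$ depends only on $b_0$. In that
case we regard $\varphi$ as a function on $\Sigma$.
\end{definition}

\begin{example}
\label{ex:cert}
If $X$ is of finite type and is defined by $\cF$, then $(\cF,0,\hind(X))$ is a
letter certificate for $\Gamma_\cF$. Indeed, if $\nu(\pi)(\cF)=0$, then the
product of any number of consecutive lists $\supp\pi_s$ is contained in $X$, and
$H(\pi_s)\leq\log|\supp\pi_s|$.
\end{example}

The next lemma, proved in the appendix, needs no assumption on the interior of
$\Gamma$.

\begin{lemma}
\label{lem:cert}
Every SCS $\Gamma$ has a certificate with $h=\hind(\Gamma)$. If $\Gamma$ is of
letter type, it has a letter certificate with $h=\hind(\Gamma)$.
\end{lemma}

\section{Erasure Entropy and Almost-Independent Lines}
\label{sec:erasure}

A random array $x=(x_u)_{u\in\Z^D}$ is \emph{$\Gamma$-admissible} if it is
stationary and, for every $i$, the law $\nu_i$ of
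$(x_0,x_{e_i},\dots,x_{(\ell-1)e_i})$ belongs to $\Gamma$. Note that $\nu_i$ is
shift invariant. For a set of directions $J\subseteq[D]$, define a punctured box
and an \emph{erasure entropy},
\[
B_J=\{v\in\Z^D\setminus\{0\}:|v_i|<\ell\text{ for }i\in J,\
v_i=0\text{ for }i\notin J\},
\qquad
H_J=H(x_0\mid x_{B_J}).
\]
Clearly $H_J$ does not increase when $J$ grows, and $H_\emptyset\leq\log q$.

Erasure entropies are usually smaller than the entropy rate. The following lemma
gives an inequality in the other direction, at the price of keeping only a
constant fraction of the directions. Let $\bJ$ be a random subset of $[D]$ that
contains each direction independently with probability $1/(2\ell)$.

\begin{lemma}
\label{lem:order}
Let $\Gamma$ be an SCS.
\begin{enumerate}
\item If $n\geq\ell$ and $\cB_n^D(\Gamma)\neq\emptyset$, then some
$\Gamma$-admissible array satisfies
$n^{-D}\log|\cB_n^D(\Gamma)|\leq\E H_\bJ$.
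\item Some $\Gamma$-admissible array satisfies $\ccap_D(\Gamma)\leq\E H_\bJ$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose $w$ uniformly from $\cB_n^D(\Gamma)$, and extend it periodically to an
array $x$ on $\Z^D$. The set $\cB_n^D(\Gamma)$ is invariant under translations,
so $x$ is stationary. Moreover, $\nu_i=\E\,\fr_i(w)\in\Gamma$ by convexity.

Let $M=\{0,\ell,\dots,(\lfloor n/\ell\rfloor-1)\ell\}\subseteq\Z_n$. If $a\in M$
and $0<|t|<\ell$, then $a+t\notin M$. For $u\in\Z_n^D$ put
$J(u)=\{i:u_i\in M\}$. It follows that $J(u+v)$ is a proper subset of $J(u)$ for
every $v\in B_{J(u)}$. Reveal the cells in order of increasing $|J(u)|$. All the
cells of $u+B_{J(u)}$ are revealed before $u$, so the chain rule gives
\[
\log|\cB_n^D(\Gamma)|=H(w)\leq\sum_{u\in\Z_n^D}H_{J(u)}.
\]
For a uniformly random $u$, the set $J(u)$ contains each direction independently
with probability $\lfloor n/\ell\rfloor/n\geq1/(2\ell)$. The first claim now
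follows from the monotonicity of $H_J$.

For the second, choose $n_j\to\infty$ and $\epsilon_j\to0$ with
$n_j^{-D}\log|\cB_{n_j}^D(\Gamma_{\epsilon_j})|\to\ccap_D(\Gamma)$. Apply the
first claim to $\Gamma_{\epsilon_j}$, and take a weak limit of the resulting
arrays along a subsequence. The limit is $\Gamma$-admissible. Each $H_J$
converges, being a continuous function of the law of finitely many cells.
\end{IEEEproof}

In the multi-dimensional model of \cite{EMS16}, only the sum of the frequencies
over the $D$ directions is restricted. After normalization, this is the weaker
requirement $D^{-1}\sum_i\fr_i(w)\in\Gamma$. The set of such arrays is invariant
under permutations of the axes, so a uniformly chosen one still has
$\nu_i\in\Gamma$ for every $i$. Hence Lemma~\ref{lem:order}, and all our bounds
for SCSs, apply to that model too.

We next examine the effect of adding one direction. Fix a stationary array $x$,
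a set $J$, and a direction $i\notin J$. For $s\in\Z$, let $y_s=x_{se_i}$, and let
\begin{equation}
\label{eq:pi}
\pi_s=\text{the law of $y_s$ given $x_{se_i+B_J}$},
\qquad
\pi'_s=\text{the law of $y_s$ given $x_{se_i+B_{J\cup\{i\}}}$}.
\end{equation}
These are stationary sequences of random distributions on $\Sigma$, and
$\E[\pi_0'\mid x_{B_J}]=\pi_0$. We measure the difference between them by
$\eta\geq0$ and $\delta$, where
\[
\eta^2=\E\sum_{a\in\Sigma}\Bigl(\sqrt{\pi_0'(a)}-\sqrt{\pi_0(a)}\Bigr)^2,
\qquad
\delta=\E\sum_{a\in\Sigma}\Bigl(\sqrt{\pi_0(a)}-\sqrt{\pi_0'(a)}\Bigr).
\]

\begin{lemma}
\label{lem:line}
In this setting, $\eta^2\leq H_J-H_{J\cup\{i\}}$ and $\eta^2\leq2\delta$. For
every $b\in\Sigma^\ell$,
\begin{equation}
\label{eq:hell}
\Bigl|\Bigl(\E\prod_{s\in[\ell]}\pi_s(b_s)\Bigr)^{1/2}-\nu_i(b)^{1/2}\Bigr|
\leq\ell\eta.
\end{equation}
If $\nu_i(b)=0$, then for every $s\in[\ell]$,
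\begin{equation}
\label{eq:root}
\E\Bigl[\sqrt{\pi_s(b_s)}\prod_{t\in[\ell]\setminus\{s\}}\pi_t(b_t)\Bigr]
\leq\min\{\ell\eta,\ 2\ell^2\delta\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The difference $H_J-H_{J\cup\{i\}}$ is the expected relative entropy of $\pi_0'$
with respect to $\pi_0$, and relative entropy dominates the squared Hellinger
distance. This gives the first bound. Expanding the square and using
$\E[\pi_0'\mid x_{B_J}]=\pi_0$, we obtain
\begin{equation}
\label{eq:delta}
\delta=\E\sum_{a:\,\pi_0(a)>0}
\frac{\bigl(\sqrt{\pi_0'(a)}-\sqrt{\pi_0(a)}\bigr)^2}{2\sqrt{\pi_0(a)}}.
\end{equation}
Since $\pi'_0(a)=0$ almost surely on the event $\pi_0(a)=0$, this gives
$\eta^2\leq2\delta$.

Let $s\in[\ell]$. The cells in $se_i+B_{J\cup\{i\}}$ determine all of
$\pi_0,\dots,\pi_{\ell-1}$, as well as $y_t$ for every
$t\in[\ell]\setminus\{s\}$. If $Z$ is any $[0,1]$-valued function of these cells,
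then $\norm{Z\,\one\{y_s=b_s\}}_2=\norm{Z\sqrt{\pi'_s(b_s)}}_2$, and this differs
from $\norm{Z\sqrt{\pi_s(b_s)}}_2$ by at most $\eta$. We may therefore replace
indicators by square roots, one position at a time. For every
$S\subseteq[\ell]$ and every $[0,1]$-valued function $Y$ of
$\pi_0,\dots,\pi_{\ell-1}$, we get
\begin{equation}
\label{eq:hybrid}
\biggl|\Bigl\lVert Y\prod_{t\in S}\sqrt{\pi_t(b_t)}\Bigr\rVert_2-
\Bigl\lVert Y\prod_{t\in S}\one\{y_t=b_t\}\Bigr\rVert_2\biggr|\leq|S|\eta.
\end{equation}
Taking $Y=1$ and $S=[\ell]$ proves \eqref{eq:hell}.

Now assume $\nu_i(b)=0$. The left side of \eqref{eq:root} is at most
$\norm{\prod_{t\in[\ell]}\sqrt{\pi_t(b_t)}}_2$, which is at most $\ell\eta$ by
\eqref{eq:hell}. For the other bound, take $Y=\pi_s(b_s)^{1/4}$ and
$S=[\ell]\setminus\{s\}$. On the event that $y_t=b_t$ for all $t\in S$, we have
$\pi_s'(b_s)=0$ almost surely. By \eqref{eq:delta} and stationarity,
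\[
\Bigl\lVert Y\prod_{t\in S}\one\{y_t=b_t\}\Bigr\rVert_2^2
\leq\E\Bigl[\sqrt{\pi_s(b_s)}\,\one\{\pi_s'(b_s)=0\}\Bigr]\leq2\delta.
\]
By \eqref{eq:hybrid}, the square root of the left side of \eqref{eq:root} is at
most $\sqrt{2\delta}+(\ell-1)\eta\leq\ell\sqrt{2\delta}$.
\end{IEEEproof}

\section{Upper Bounds on the Capacity and Rate of Convergence}
\label{sec:upper}

\subsection{Systems of Finite Type and of Letter Type}

\begin{theorem}
\label{th:exp}
For every $q$ and $\ell$ there is $c=c(q,\ell)\in(0,1)$ such that every system
$X$ of finite type, defined by forbidden words of length $\ell$ over $q$
letters, satisfies
\[
0\leq\ccap_D(X)-\hind(X)\leq(1-c)^D\log q\qquad\text{for all }D\geq1.
\]
For every SCS $\Gamma$ of letter type there are $C,c>0$ such that
\[
0\leq\ccap_D(\Gamma)-\hind(\Gamma)\leq Ce^{-cD}\qquad\text{for all }D\geq1.
\]
\end{theorem}

The proof rests on two one-dimensional lemmas. Fix a certificate
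$(\cF,\varphi,h)$. For a sequence $\pi$ of distributions, define the
\emph{value} of window $s$ by
\[
V_s(\pi)=H(\pi_s)+\ip{\varphi,W_s(\pi)}.
\]
Call the window \emph{bad} if $W_s(\pi)(\cF)>0$, and \emph{good} otherwise.

\begin{lemma}
\label{lem:splice}
There is a constant $K$, depending only on $q$, $\ell$, and $\norm\varphi$, such
that every stationary random sequence $\pi$ satisfies
\[
\E V_0(\pi)\leq h+K\Pr[\text{window $0$ of $\pi$ is bad}].
\]
\end{lemma}

\begin{IEEEproof}
First consider a fixed sequence whose windows $0,\dots,n-1$ are good. For
$0\leq s\leq n$, let $\sigma_s=(\supp\pi_s,\dots,\supp\pi_{s+\ell-2})$. Suppose
that $\sigma_a=\sigma_{a'}$, where $a<a'$. The periodic repetition of
$\pi_a,\dots,\pi_{a'-1}$ has the same supports as $\pi$ at positions
$a,\dots,a'+\ell-2$, so all of its windows are good, and (C2) applies to it.
Among the windows $a,\dots,a'-1$, at most $\ell-1$ have different values in the
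two sequences, and each difference is at most $2\norm\varphi$. Hence
\[
\sum_{s=a}^{a'-1}V_s(\pi)\leq(a'-a)h+2\ell\norm\varphi.
\]
Start with $a=0$, and let $a'\geq a$ be the last index with
$\sigma_{a'}=\sigma_a$. Use the inequality above, bound $V_{a'}$ by
$\log q+\norm\varphi$ if $a'<n$, and continue from $a'+1$. Each round uses a new
value of $\sigma$, so there are at most $2^{q\ell}$ rounds. Thus
\[
\sum_{s\in[n]}V_s(\pi)\leq nh+K_0,\qquad
K_0=2^{q\ell}\bigl(\log q+(2\ell+1)\norm\varphi\bigr).
\]
If instead $N$ of the $n$ windows are bad, the others form at most $N+1$ runs,
and the sum is at most $nh+2K_0(N+1)$. Take expectations, divide by $n$, and let
$n\to\infty$.
\end{IEEEproof}

The sequence \eqref{eq:pi} may have many bad windows, because of letters with a
tiny positive probability. We need a version of Lemma~\ref{lem:splice} in which
such letters are charged according to their probability. For a stationary random
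sequence $\pi$, put
\[
\rho(\pi)=\sum_{b\in\cF}\ \sum_{s\in[\ell]}
\E\Bigl[\sqrt{\pi_s(b_s)}\prod_{t\in[\ell]\setminus\{s\}}\pi_t(b_t)\Bigr].
\]
For a letter certificate, we also define a weighted R\'enyi entropy of order
$1/2$,
\[
\Phi(\mu)=2\log\sum_{a\in\Sigma}\sqrt{2^{\varphi(a)}\mu(a)}.
\]
By Jensen's inequality,
\begin{equation}
\label{eq:renyi}
H(\mu)+\sum_a\varphi(a)\mu(a)\leq\Phi(\mu)\leq\log q+\norm\varphi.
\end{equation}

\begin{example}
Let $\cF=\{11\}$ and $\varphi=0$, so that we may take $h=1/2$. Suppose the
probability of a $1$ alternates between $1/2$ and a small number $t$. The word
$11$ has probability of order $t$, but the Shannon entropy exceeds $h$ by order
$t\log(1/t)$. So this excess has no linear bound in terms of the probability of
a violation. On the other hand, the excess of $\Phi$ and the quantity $\rho$ are
both of order $\sqrt t$. This is the reason for using $\Phi$.
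\end{example}

\begin{lemma}
\label{lem:round}
There is a constant $C_0$, depending only on $q$, $\ell$, and $\norm\varphi$,
such that every stationary random sequence $\pi$ satisfies
\begin{equation}
\label{eq:roundV}
\E V_0(\pi)\leq h+C_0\,\rho(\pi).
\end{equation}
For a letter certificate, we also have
\begin{equation}
\label{eq:roundPhi}
\E\Phi(\pi_0)\leq h+C_0\,\rho(\pi).
\end{equation}
\end{lemma}

\begin{IEEEproof}
We prove both claims together. Let $Z$ be the left side of the claim under
consideration. Fix $\tau\in(0,1/q]$, to be chosen at the end, and put
\[
L_s=\{a:\pi_s(a)\geq\tau\}\neq\emptyset,
\qquad
r_s=\sum_{a\notin L_s}\sqrt{\pi_s(a)}\leq q\sqrt\tau.
\]

\textbf{Removing rare letters:} We define a distribution $\bar\pi_s$ with
support $L_s$ such that
\begin{equation}
\label{eq:step1}
Z\leq\E V_0(\bar\pi)+C_1\E r_0,
\end{equation}
where $C_1$ does not depend on $\tau$.

For \eqref{eq:roundV}, let $\bar\pi_s$ be $\pi_s$ conditioned on $L_s$. The
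removed mass $t_s$ satisfies $t_s\leq\sqrt{t_s}\leq r_s$. The binary entropy of
$t_s$ is at most $2\sqrt{t_s}$, so
$H(\pi_s)\leq H(\bar\pi_s)+(2+\log q)r_s$. The distance between $W_0(\pi)$ and
$W_0(\bar\pi)$ is at most $\sum_{s\in[\ell]}r_s$. Thus \eqref{eq:step1} holds
with $C_1=2+\log q+2\ell\norm\varphi$.

For \eqref{eq:roundPhi}, let $\bar\pi_s(a)$ be proportional to $2^{\varphi(a)}$
on $L_s$. Then $V_0(\bar\pi)=\log A$, where
$A=\sum_{a\in L_0}2^{\varphi(a)}\geq2^{-\norm\varphi}$. By the Cauchy--Schwarz
inequality,
\[
\Phi(\pi_0)\leq2\log\bigl(\sqrt A+2^{\norm\varphi/2}r_0\bigr)
\leq\log A+3\cdot2^{\norm\varphi}r_0.
\]
Thus \eqref{eq:step1} holds with $C_1=3\cdot2^{\norm\varphi}$.

\textbf{Blocked letters:} A letter $a\notin L_s$ is \emph{blocked} at $s$ if some
window containing $s$ can be filled with a word of $\cF$, using $a$ at position
$s$ and a letter of $L_t$ at every other position $t$. The position $s$ is
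\emph{loose} if some $a\notin L_s$ is not blocked there. Let $\lambda$ be the
probability that $0$ is loose.

If $0$ is not loose, every term of $r_0$ belongs to a blocked letter, and the
other letters of the blocking word have probability at least $\tau$. Similarly,
a bad window of $\bar\pi$ supports a word of $\cF$ all of whose letters have
probability at least $\tau$ under $\pi$. By stationarity,
\begin{equation}
\label{eq:step2}
\E r_0\leq q\sqrt\tau\,\lambda+\tau^{-\ell}\rho(\pi),
\qquad
\Pr[\text{window $0$ of $\bar\pi$ is bad}]\leq\tau^{-\ell}\rho(\pi).
\end{equation}

\textbf{Improving loose positions:} Let $\gamma=2^{-1-2\ell\norm\varphi}/q$.
Choose a residue class modulo $\ell$ uniformly and independently of $\pi$. At
every loose position $s$ of this class, multiply $\bar\pi_s$ by $1-\gamma$, and
give mass $\gamma$ to the first letter outside $L_s$ which is not blocked (in a
fixed order of $\Sigma$). The resulting sequence $\tilde\pi$ is stationary.

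Every window contains at most one modified position. Since the new letter is not
blocked, good windows stay good. A modification raises the entropy at its
position by at least $\gamma\log(1/\gamma)-\gamma\log q$, and changes
$\ip{\varphi,W_t}$ by at most $2\gamma\norm\varphi$ in each of $\ell$ windows. By
the choice of $\gamma$, the net gain is at least $\gamma$. Applying
Lemma~\ref{lem:splice} to $\tilde\pi$, we get
\begin{equation}
\label{eq:step3}
\E V_0(\bar\pi)+\frac\gamma\ell\lambda\leq\E V_0(\tilde\pi)
\leq h+K\tau^{-\ell}\rho(\pi).
\end{equation}

Combining \eqref{eq:step1}, \eqref{eq:step2}, and \eqref{eq:step3} gives
\[
Z\leq h+(K+C_1)\tau^{-\ell}\rho(\pi)
+\Bigl(C_1q\sqrt\tau-\frac\gamma\ell\Bigr)\lambda.
\]
Neither $C_1$ nor $\gamma$ depends on $\tau$, so we may choose $\tau$ for which
the last coefficient is negative.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:exp}]
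The lower bounds were noted in Section~\ref{sec:pre}. Let $(\cF,\varphi,h)$ be a
letter certificate for an SCS $\Gamma$, and let $x$ be $\Gamma$-admissible.
Define $R_J$ as the expectation of $\Phi$ at the conditional law of $x_0$ given
$x_{B_J}$. By (C1) we have $\E\varphi(x_0)\geq0$, so \eqref{eq:renyi} gives
\begin{equation}
\label{eq:HR}
H_J\leq R_J\leq\log q+\norm\varphi.
\end{equation}

Fix $i\notin J$, and let $\pi$ and $\pi'$ be as in \eqref{eq:pi}. Write
$S(\mu)=\sum_a2^{\varphi(a)/2}\sqrt{\mu(a)}$, so that $\Phi=2\log S$ and
$S\leq q2^{\norm\varphi/2}$. Since $\ln z\leq z-1$,
\[
R_J-R_{J\cup\{i\}}\geq2\log e\cdot
\E\sum_{a\in\Sigma}\frac{2^{\varphi(a)/2}}{S(\pi_0)}\,
\E\Bigl[\sqrt{\pi_0(a)}-\sqrt{\pi_0'(a)}\Bigm|x_{B_J}\Bigr].
\]
Each conditional expectation is nonnegative, by Jensen's inequality. Therefore
\[
R_J-R_{J\cup\{i\}}\geq\frac{\delta}{q2^{\norm\varphi}}.
\]
On the other hand, $\nu_i(\cF)=0$ by (C1), so \eqref{eq:root} gives
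$\rho(\pi)\leq2\ell^3q^\ell\delta$. Substituting both bounds in
\eqref{eq:roundPhi}, we obtain
\[
R_J-h\leq C_2\bigl(R_J-R_{J\cup\{i\}}\bigr),
\]
where $C_2>1$ depends only on $q$, $\ell$, and $\norm\varphi$. Equivalently,
\[
R_{J\cup\{i\}}-h\leq(1-1/C_2)(R_J-h).
\]
By induction on $|J|$ and \eqref{eq:HR}, we have
$H_J\leq h+(\log q+\norm\varphi)(1-1/C_2)^{|J|}$ for every $J$. Since $|\bJ|$ is
binomial, Lemma~\ref{lem:order} yields
\[
\ccap_D(\Gamma)\leq h+(\log q+\norm\varphi)\Bigl(1-\frac1{2\ell C_2}\Bigr)^D.
\]
The first claim follows from \eqref{eq:free} and Example~\ref{ex:cert}, and the
second from Lemma~\ref{lem:cert}.
\end{IEEEproof}

\subsection{General Semiconstrained Systems}

When $\varphi$ involves several letters, a weak dependence between cells changes
its expectation to first order. The linear recursion is then replaced by a
quadratic one.

\begin{theorem}
\label{th:scs}
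For every SCS $\Gamma$ there is a constant $C$ such that
\[
0\leq\ccap_D(\Gamma)-\hind(\Gamma)\leq C/D\qquad\text{for all }D\geq1.
\]
\end{theorem}

\begin{IEEEproof}
Take a certificate $(\cF,\varphi,h)$ with $h=\hind(\Gamma)$, and a
$\Gamma$-admissible array. Put $g_J=H_J-h$. Fix $i\notin J$, and let $\pi$ be as
in \eqref{eq:pi}. By \eqref{eq:hell}, $|\E W_0(\pi)(b)-\nu_i(b)|\leq2\ell\eta$
for every $b$. Since $\E H(\pi_0)=H_J$ and $\ip{\varphi,\nu_i}\geq0$,
\[
\E V_0(\pi)\geq H_J-2\ell q^\ell\norm\varphi\,\eta.
\]
By \eqref{eq:root}, $\rho(\pi)\leq\ell^2q^\ell\eta$. Hence \eqref{eq:roundV} and
Lemma~\ref{lem:line} give
\[
g_J\leq C_3\eta\leq C_3\sqrt{g_J-g_{J\cup\{i\}}},
\]
for a constant $C_3$, which we take to satisfy $C_3^2\geq\log q$. If
$g_{J\cup\{i\}}>0$, then $g_J\geq g_{J\cup\{i\}}>0$, and
\[
\frac1{g_{J\cup\{i\}}}-\frac1{g_J}
=\frac{g_J-g_{J\cup\{i\}}}{g_J\,g_{J\cup\{i\}}}\geq\frac1{C_3^2}.
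\]
By induction, $g_J\leq C_3^2/(|J|+1)$ for every $J$. The binomial variable
$|\bJ|$ satisfies
\begin{equation}
\label{eq:binom}
\E\frac1{|\bJ|+1}\leq\frac{2\ell}{D+1},
\end{equation}
and Lemma~\ref{lem:order} completes the proof.
\end{IEEEproof}

By the first part of Lemma~\ref{lem:order}, the upper bounds for SCSs in
Theorems~\ref{th:exp} and~\ref{th:scs} also hold at every finite size. That is,
$\ccap_D(\Gamma)$ may be replaced in them by $n^{-D}\log|\cB_n^D(\Gamma)|$, for
any $n\geq\ell$.

\subsection{Sofic Systems}

Here we let the window length grow with $D$, so the constants must be explicit.
The first part of the next theorem is a quantitative form of the theorem of
Meyerovitch and Pavlov \cite{MP14}, and holds for every system.

\begin{theorem}
\label{th:sofic}
For every fully-constrained system $X$, and all $D\geq1$ and $\ell\geq2$,
\begin{equation}
\label{eq:general}
\ccap_D(X)\leq\frac{\beta_\ell(X)}\ell
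+\frac{2(\ell\log q)^{3/2}(3q^2)^\ell}{\sqrt D}.
\end{equation}
If $X$ is sofic, then $0\leq\ccap_D(X)-\hind(X)=O(1/\log D)$.
\end{theorem}

\begin{IEEEproof}
Let $\cF=\Sigma^\ell\setminus X$. The system of finite type defined by $\cF$
contains $X$, so $\ccap_D(X)\leq\ccap_D(\Gamma_\cF)$. Take a
$\Gamma_\cF$-admissible array, fix $i\notin J$, and let $\pi$ be as in
\eqref{eq:pi}. Let $U_s$ be uniform on $[0,1]$, independent of each other and of
the array, and define
\[
L_s=\{a:3q\sqrt{\pi_s(a)}\geq U_s\}\ \supseteq\
L_s^0=\{a:3q\sqrt{\pi_s(a)}\geq1\}\neq\emptyset.
\]
Put $r_s=\sum_{a\notin L_s^0}\sqrt{\pi_s(a)}$. Adding a letter to a list raises
the logarithm of its size by at least $1/q$. Therefore
\[
\E\bigl[\log|L_s|\bigm|\pi\bigr]\geq\log|L_s^0|+3r_s
\geq2\log\bigl(\sqrt{|L_s^0|}+r_s\bigr)
\geq2\log\sum_a\sqrt{\pi_s(a)}\geq H(\pi_s).
\]
By \eqref{eq:hell}, a word $b\in\cF$ lies in $L_0\times\dots\times L_{\ell-1}$
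with probability at most
\[
(3q)^\ell\,\E\prod_{s\in[\ell]}\sqrt{\pi_s(b_s)}\leq(3q)^\ell\ell\eta.
\]
If no word of $\cF$ does, then $\sum_{s\in[\ell]}\log|L_s|\leq\beta_\ell(X)$. In
any case the sum is at most $\ell\log q$. Hence
\[
H_J\leq\frac{\beta_\ell(X)}\ell
+\ell(3q^2)^\ell\log q\cdot\sqrt{H_J-H_{J\cup\{i\}}}.
\]
Build a nonempty set $J$ from $\emptyset$ by adding one direction at a time. At
some step, the erasure entropy drops by at most
$(\log q)/|J|\leq2(\log q)/(|J|+1)$. Applying the last inequality at that step,
and using monotonicity, we get
\[
H_J\leq\frac{\beta_\ell(X)}\ell
+\ell(3q^2)^\ell(\log q)^{3/2}\sqrt{\frac2{|J|+1}}.
\]
This holds trivially for $J=\emptyset$ as well. Now \eqref{eq:general} follows
from Lemma~\ref{lem:order}, \eqref{eq:binom}, and Jensen's inequality.

Suppose $X$ is recognized by a deterministic automaton with $N$ states, and let
$L_0\times\dots\times L_{\ell-1}\subseteq X$. Let $\sigma_s$ be the set of states
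reached by the words of $L_0\times\dots\times L_{s-1}$. These states are all
accepting. If $\sigma_a=\sigma_{a'}$ with $a<a'$, then the block
$L_a,\dots,L_{a'-1}$ may be repeated any number of times without leaving $X$.
Thus $\sum_{s=a}^{a'-1}\log|L_s|\leq(a'-a)\hind(X)$. Splitting $[\ell]$ into
rounds as in the proof of Lemma~\ref{lem:splice}, we obtain
\[
\beta_\ell(X)\leq\ell\,\hind(X)+2^N\log q.
\]
For large $D$, take $\ell=\lfloor\log D/(4\log(3q^2))\rfloor$. Then
$(3q^2)^\ell\leq D^{1/4}$, and \eqref{eq:general} gives the second claim.
\end{IEEEproof}

\section{Lower Bounds on the Capacity}
\label{sec:lower}

We now show that none of the three orders can be improved. All the constructions
have two stages. Most cells are filled independently. The cells on a periodic
family of hyperplanes $|u|=\text{const}$, which we call \emph{late}, are filled
afterwards, according to their neighbors.

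As in \cite{EMS16}, we invert the bits, so that $(0,k)$-RLL forbids $1^{k+1}$.
The $(d,\infty)$-RLL system requires at least $d$ zeros between any two $1$'s.
Let $X^*$ be the system over $\{0,1,2\}$ which forbids $20^j2$ for all $j\geq0$.
It is sofic, and two states suffice to generate it: one only has to remember
whether a $2$ has appeared since the last $1$.

\begin{theorem}
\label{th:lowhard}
For all $k,d,D\geq1$:
\begin{enumerate}
\item The $(0,k)$-RLL system has $\hind=\frac k{k+1}$ and
$\ccap_D\geq\hind+\frac{4^{-D}}{k+1}$.
\item The $(d,\infty)$-RLL system has $\hind=\frac1{d+1}$ and
$\ccap_D\geq\hind+\frac{4^{-D}}{d+1}$.
\item The system $X^*$ has $\hind=1$ and
$\ccap_D\geq\hind+\frac{\log(3/2)}{2(\lceil\log D\rceil+2)}$.
\end{enumerate}
Consequently, the gap is $e^{-\Theta(D)}$ in the first two cases, and
$\Theta(1/\log D)$ in the third.
\end{theorem}

\begin{IEEEproof}
In each case we construct a random admissible array on $[n]^D$. Its entropy is a
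lower bound on the logarithm of the number of admissible arrays. Late cells near
the boundary are set to $0$, which does not affect the limit.

1) Among any $k+1$ consecutive lists, one must be $\{0\}$, and one such list per
period suffices. This gives $\hind$. Let the late cells be those with
$|u|\equiv0\pmod{k+1}$, and fill the others with uniform bits. A late cell gets a
uniform bit if its $2D$ nearest neighbors are all $0$, which has probability
$4^{-D}$. Otherwise it gets $0$. No $1^{k+1}$ is created.

2) Among any $d+1$ consecutive lists, at most one contains $1$, and this gives
$\hind$. Fill the cells with $|u|\equiv0\pmod{d+1}$ with uniform bits. The late
cells are those with $|u|\equiv1\pmod{d+1}$, and all remaining cells are $0$. A
late cell gets a uniform bit if the $2D$ cells $u-e_i$ and $u+de_i$ are all $0$.
Otherwise it gets $0$.

3) Between two consecutive lists containing $2$ there must be a list equal to
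$\{1\}$. Hence $m\leq\beta_m(X^*)\leq m+\log(3/2)$ for all $m$, and $\hind=1$.
Now let $m=\lceil\log D\rceil+2$. The late cells are those with
$|u|\equiv0\pmod m$, and the others get uniform bits. Call a late cell $u$
\emph{open} if, for every $i$, one of the cells $u+e_i,\dots,u+(m-1)e_i$ holds a
$1$. This has probability at least $1-D2^{-(m-1)}\geq1/2$. Open cells get a
uniform letter from $\{0,1,2\}$, and the other late cells get a uniform bit.
Along any line, a $2$ is followed by a $1$ before the next late cell, so the
array is admissible. Its entropy per cell is at least
$1+\log(3/2)/(2m)-o(1)$.

The last sentence of the theorem follows from Theorems~\ref{th:exp}
and~\ref{th:sofic}.
\end{IEEEproof}

We turn to the $(0,k,p)$-RLL SCS. For $p=0$ the gap is exponentially small, by
Theorem~\ref{th:exp}. For $p\geq2^{-(k+1)}$ uniform bits are admissible, and
there is no gap. The next theorem covers all remaining values of $p$. Its proof
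does not require knowing the optimal independent scheme.

\begin{theorem}
\label{th:lowsoft}
Let $k\geq1$ and $0<p<2^{-(k+1)}$, and put
$\lambda=\min\{1-\hind(\Gamma_{k,p}),\ 2^{-(k+1)}-p\}$. Then $\lambda>0$, and
\[
\ccap_D(\Gamma_{k,p})-\hind(\Gamma_{k,p})\geq\frac{\lambda^2p}{24D}
\qquad\text{for all }D\geq1.
\]
Consequently, the gap is $\Theta(1/D)$.
\end{theorem}

\begin{IEEEproof}
Write $\ell=k+1$ and $g(p)=\hind(\Gamma_{k,p})$. The function $g$ is concave,
because $\cK$ is convex, and $g(2^{-\ell})=1$. If $\overline H(\pi)\to1$, then
$\nu(\pi)$ tends to the uniform distribution. Hence $g(p)<1$ and $\lambda>0$. Set
$\epsilon=\lambda p/(12D)\leq\lambda$. By concavity,
\begin{equation}
\label{eq:slope}
g(p+\epsilon)\geq g(p)+\lambda\epsilon.
\end{equation}
We start from a good independent scheme for the frequency $p+\epsilon$, and
introduce a weak dependence which lowers the frequency to $p$.

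Choose periodic sequences $\pi$, with periods $n\to\infty$ divisible by $\ell$,
such that $\overline H(\pi)\geq g(p+\epsilon)-o(1)$ and
$f=\nu(\pi)(1^\ell)\leq p+\epsilon+o(1)$. Write $z_s=\pi_s(1)$. We may assume
$z_s\leq1/2$, since lowering a larger value to $1/2$ raises the entropy and does
not raise $f$. By \eqref{eq:slope} and the definition of $g(p)$, we have $f>p$
for all large $n$.

The late cells of $\Z_n^D$ are those with $|u|\equiv0\pmod\ell$, so every window
contains exactly one of them. Fill the other cells independently with laws
$\pi_{|u|}$. Let $u$ be late, with $|u|=s$. Let $Y_{u,i}\in[0,\ell]$ be the
number of windows through $u$, in direction $i$, whose other entries are all $1$.
For fixed $u$, the variables $Y_{u,i}$, $i\in[D]$, are independent and
identically distributed. Denote their mean by $m_s$ and their variance by $v_s$.
Each of them is a sum of products of independent bits. These products have
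nonnegative covariances and means at most $1/2$, so $v_s\geq m_s/2$. Summing over
the late residues $s\in\Z_n$,
\[
A=\frac1n\sum_sz_sv_s\geq\frac1{2n}\sum_sz_sm_s=\frac f2\geq\frac p2.
\]
Put $t=\epsilon D/A$, so that $t\leq\lambda/6\leq1/\ell$. Given the other cells,
fill the late cells independently, writing $1$ at $u$ with probability
\[
Z_u=z_s\Bigl(1-\frac tD\sum_{i\in[D]}(Y_{u,i}-m_s)\Bigr)\in[0,2z_s]\subseteq[0,1].
\]
Then $\E[x_uY_{u,i}]=z_sm_s-tz_sv_s/D$. So in every direction, the expected
frequency of $1^\ell$ is
\[
f-tA/D=f-\epsilon\leq p+o(1).
\]

Since $\E Z_u=z_s$, the entropy lost at $u$ equals the expected relative entropy
of Bernoulli$(Z_u)$ with respect to Bernoulli$(z_s)$. It is $0$ if $z_s=0$.
Otherwise, bounding relative entropy by the $\chi^2$-divergence, it is at most
\[
\log e\cdot\frac{\operatorname{Var}Z_u}{z_s(1-z_s)}\leq\frac{3t^2z_sv_s}D.
\]
The average loss per cell is therefore at most
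$3t^2A/D=3t\epsilon\leq\lambda\epsilon/2$. By Lemma~\ref{lem:count} and
\eqref{eq:slope},
\[
\ccap_D(\Gamma_{k,p})\geq g(p)+\frac{\lambda\epsilon}2
=g(p)+\frac{\lambda^2p}{24D}.
\]
The matching upper bound is Theorem~\ref{th:scs}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We have determined the worst-case order of the gap between the $D$-dimensional
capacity and the independence entropy for three classes of systems. It is
exponentially small for systems of finite type, $1/D$ for semiconstrained
systems, and $1/\log D$ for sofic systems. The three upper bounds have a common
source: if one more direction reveals little about a cell, then the lines in
that direction look as if they were written independently.

Several questions remain. The constant $c(q,\ell)$ in Theorem~\ref{th:exp} is
effective but very small, and we have not found the true exponent of a given
system. Nor have we shown that $D$ times the gap of an SCS has a limit. Finally,
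it would be interesting to know which sofic systems converge exponentially fast,
and in particular whether the charge constraints do.

\section{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cert}]
Let $h=\hind(\Gamma)\geq0$. Let $\Gamma^0$ be the set of shift-invariant members
of $\Gamma$, and let $\cF$ be the set of words to which every member of
$\Gamma^0$ gives probability $0$. Let $Q\supseteq\Gamma^0$ be the polytope of
shift-invariant distributions that vanish on $\cF$. By averaging, some
$\nu^*\in\Gamma^0$ is positive on every word outside $\cF$. Hence $\nu^*$ lies in
the relative interior of $Q$.

If $\Gamma$ is of letter type, let $T$ be the linear map that sends a
distribution to its first-letter marginal. Otherwise, let $T$ be the identity.
In both cases, $\nu\in Q$ and $T\nu\in T\Gamma^0$ imply $\nu\in\Gamma^0$. (In the
first case, the forbidden words that define $\Gamma$ belong to $\cF$.) Also,
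$T\nu^*$ lies in the relative interior of $TQ$. Let $E$ be the affine hull of
$TQ$, and consider the following subsets of $E\times\R$:
\[
A=\{(T\nu,t):\nu\in Q,\text{ and }(\nu,t')\in\cK\text{ for some }t'>t\},
\qquad
A'=T\Gamma^0\times[h,\infty).
\]
They are nonempty and convex, and they are disjoint by the definition of $h$. So
some nonconstant affine function $\alpha(y)+\kappa t$ on $E\times\R$ is
nonpositive on $A$ and nonnegative on $A'$. Clearly $\kappa\geq0$.

The projection of $A$ on $E$ is all of $TQ$. If $\kappa=0$, then $\alpha\leq0$ on
$TQ$ and $\alpha(T\nu^*)\geq0$. Then $\alpha$ attains its maximum over $TQ$ at a
relative interior point, so it is constant on $E$, a contradiction. We may
therefore assume $\kappa=1$.

Extend $\alpha$ to an affine function on the whole range space of $T$, and choose
$\varphi$ so that $\ip{\varphi,\nu}=\alpha(T\nu)+h$ for every distribution $\nu$.
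The inequality on $A'$ gives (C1). The inequality on $A$ gives
$t'+\ip{\varphi,\nu}\leq h$ whenever $(\nu,t')\in\cK$ and $\nu\in Q$, which
implies (C2). When $T$ is the first-letter marginal, $\varphi(b)$ depends only on
$b_0$.
\end{IEEEproof}

\end{document}
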